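\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newcommand{\problembox}[3]{%
  \medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
  #1\\ \textbf{Input:} #2\\ \textbf{Task:} #3
  \end{minipage}}\medskip}

\newcommand{\sfvs}{\textsc{Subset Feedback Vertex Set}\xspace}
\newcommand{\fvs}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\nmwc}{\textsc{Node Multiway Cut}\xspace}
\newcommand{\ls}{\textsc{Link Separation}\xspace}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{reduction}{Reduction rule}
\newtheorem*{cutting}{Cutting rule}

\begin{document}
\title{On approximating Subset Feedback Vertex Set by independent cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
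\maketitle

\begin{abstract}
We give a deterministic polynomial-time $(2+\sqrt2)$-approximation algorithm
for weighted \sfvs in undirected graphs. The best ratio published before is
$8$, due to Even, Naor and Zosin. Our algorithm deletes the vertices of large
value in an LP-relaxation and then adds a family of minimum cuts, each paid for
separately. The analysis parallels a phenomenon
exploited by Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk for \nmwc: after an
LP-guided reduction, independent cuts match the LP lower bound up to a small
factor.
\end{abstract}

\section{Introduction}

Breaking cycles and separating terminals are two basic tasks of graph
optimization. In undirected graphs with vertex weights, both admit
$2$-approximation algorithms, but for different reasons. For \fvs the reason is
a count of degrees~\cite{bbf,becker-geiger,cghw}. For \nmwc it is the
half-integrality of an LP-relaxation~\cite{gvy}. The following problem contains
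both.

\problembox{\sfvs}{An undirected graph $G$, nonnegative vertex weights $w$ and
a set $S\subseteq V(G)$.}{Find a set $X\subseteq V(G)$ of minimum weight that
meets every cycle passing through a vertex of $S$.}

Taking $S=V(G)$ gives \fvs. To obtain \nmwc, let $S$ consist of one new vertex
adjacent to all terminals, and make this vertex and the terminals very heavy.

The edge-deletion variant has a $2$-approximation~\cite{ensz}. For vertex
deletion, Even, Naor and Zosin~\cite{enz} obtained ratio $8$, and we know of no
published improvement. Chekuri and Madan~\cite{chekuri-madan} gave an
LP-relaxation of integrality gap at most $13$. The problem is at least as hard
to approximate as \textsc{Vertex Cover}, so the Unique Games Conjecture rules
out any constant ratio below $2$~\cite{khot-regev}. A recent
preprint~\cite{openai} obtains NP-hardness for this threshold. Closing the gap
between $2$ and $8$ is a long-standing open problem.

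Let us first explain our approach. A simple way to solve a separation problem
is to compute one minimum cut per terminal and output the union. For edge
deletion this loses a factor of $2$, since an edge borders only two components.
For vertex deletion the loss is unbounded, since one vertex may serve many
terminals at once.

Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk~\cite{cppw} showed that for \nmwc
the LP-relaxation locates the vertices responsible for this loss. Once their
LP-guided reduction rules are exhausted, the minimum isolating cuts have total
size exactly twice the LP optimum (this follows from Lemma~2.4 of the arXiv
version). Their branching algorithm is built on this structure, and the same
identity appears in recent work on \textsc{Vertex Multicut}~\cite{chu}. We
likewise reduce with the LP until independent cuts can be
compared with the lower bound. We do not branch, and we have no half-integrality
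at our disposal, so the comparison needs a new proof.

It is convenient to recast the problem so that it has terminals.

\problembox{\ls}{A graph $H=(V,E)$; a set $T\subseteq V$ of \emph{terminals},
each of degree one and adjacent to a non-terminal; a partition $F$ of $T$ into
pairs, called \emph{links}; and weights
$w\colon V\setminus T\to\mathbb{Z}_{\ge0}$.}{Find a set
$X\subseteq V\setminus T$ of minimum weight such that, if the links are added
to $H\setminus X$ as new edges, no link lies on a cycle.}

Any set $X$ with this property is a \emph{solution}. We work with two bounds on
the optimum: an upper bound given by independent cuts and a lower bound given by
a linear program.

For $A\subseteq T$, let $\partial A$ be the set of links with exactly one end
in $A$, viewed as a vector in $\mathrm{GF}(2)^F$. A \emph{basis} is a family of
$|F|$ sets $A\subseteq T$ whose vectors $\partial A$ are linearly independent.
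For a function $g$ on subsets of $T$, put
\[
\Psi(g)=\min\Bigl\{\sum_{A\in\mathcal{A}}g(A)\;:\;\mathcal{A}\text{ is a basis}\Bigr\}.
\]
We use two kinds of functions $g$.
\begin{itemize}
\item A \emph{separating cut} of $A$ is a set of non-terminals that meets every
path from $A$ to $T\setminus A$. For vertex weights $w$, let $g_w(A)$ be the
minimum weight of a separating cut of $A$.
\item For edge capacities $c\in\mathbb{R}_{\ge0}^E$, let $h_c(A)$ be the
minimum of $c(\delta(Y))$ over all $Y\subseteq V$ with $Y\cap T=A$.
\end{itemize}
As we shall see, separating all sets of a basis produces a solution. Hence
$\Psi(g_w)$ is an upper bound on the optimum.

The linear program has a variable $x_v\in[0,1]$ for each vertex $v$, fixed to
$0$ on terminals. It also has a variable $z^u_a\in[0,1]$ for each terminal $u$
and vertex $a$, which we think of as the amount of the label $u$ at $a$. We
write $p_u=z^u_u$.
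\begin{align}
\text{minimize}\quad & \sum_{v\in V\setminus T}w(v)\,x_v \nonumber\\
\text{subject to}\quad
& \sum_{ab\in E}c_{ab}\,(x_a+x_b)\ge\Psi(h_c)
   &&\forall c\in\mathbb{R}_{\ge0}^E \label{lp:basis}\\
& p_u+p_{u'}\ge1 &&\forall uu'\in F \label{lp:link}\\
& \sum_{u\in T}z^u_a\le1 &&\forall a\in V \label{lp:mass}\\
& \sum_{u\in T}\max(0,\,z^u_a-z^u_b)\le x_b
   &&\forall (a,b)\text{ with }ab\in E \label{lp:loss}
\end{align}
Constraint~\eqref{lp:loss} is imposed for both orientations of each edge, and
it is made linear by auxiliary variables. We denote the optimum for an instance
$I$ by $LP(I)$. Note that the constraints do not depend on $w$.

\paragraph{Our results}
In Section~\ref{sec:alg} we prove the following counterpart of the identity
from~\cite{cppw}. If $x$ is feasible and $x_v<\theta<1/2$ for all vertices of
positive weight, then
\[
\Psi(g_w)\le\frac{2-2\theta}{1-2\theta}\sum_v w(v)\,x_v .
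\]
The factor tends to $2$ as $\theta$ tends to $0$. Deleting the vertices with
$x_v\ge\theta$ costs a factor of $1/\theta$, and the two factors are equal at
$\theta=1-1/\sqrt2$. We thus find a solution of weight at most
$(2+\sqrt2)\,LP(I)$.

In Section~\ref{sec:sfvs} we deduce a $(2+\sqrt2)$-approximation for \sfvs. As
$2+\sqrt2<3.42$, this improves the ratio of~\cite{enz}, and it also improves the
bound of~\cite{chekuri-madan} on the integrality gap of an efficiently solvable
relaxation. We fall short of the ratio $2$, which remains open.
Section~\ref{sec:limits} shows that changing the threshold cannot bring our
analysis below $3$.

Several ingredients come from earlier work. Solving the edge variant by a
sequence of minimum cuts is due to Even, Naor, Schieber and Zosin~\cite{ensz}.
Reading a cheapest basis of cuts off a cut tree goes back to Gomory and
Hu~\cite{gomory-hu} and Hassin~\cite{hassin}. Constraints
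\eqref{lp:link}--\eqref{lp:loss} are a variant of the labelling constraints of
Chekuri and Madan~\cite{chekuri-madan}, with the losses summed over labels as
in~\cite{ckr}. The degree count we derive from them is modelled on the density
inequalities for \fvs~\cite{cghw,ccfkw}. Obtaining disjoint trees from a
reduction step for element-connectivity follows~\cite{cheriyan,chekuri-korula}.
What we add is constraint~\eqref{lp:basis} and a single packing of trees to
which both groups of constraints can be applied.

\paragraph{Notation}
By $H\setminus X$ we mean $H$ with the vertices of $X$ removed, and $\delta(Y)$
is the set of edges with exactly one end in $Y$. For a tree $\tau$, we write
$L(\tau)$ for its leaves, $N(\tau)$ for its other vertices, and $\deg_\tau$ for
degrees in $\tau$.

For a partition $\cP$ of $T$, let $F/\cP$ be the multigraph whose vertices are
the classes of $\cP$ and whose edges are the links. Loops and pairs of parallel
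edges count as cycles. Let $\rho(\cP)$ be the cycle rank of $F/\cP$, that is,
the number of edges minus the number of vertices plus the number of components.
The vectors $\partial A$, where $A$ is a union of classes of $\cP$, form the cut
space of $F/\cP$. This space has dimension $|F|-\rho(\cP)$.

For $X\subseteq V\setminus T$, let $\cQ_X$ be the partition of $T$ given by the
components of $H\setminus X$. Contracting these components shows that $X$ is a
solution if and only if $\rho(\cQ_X)=0$.

\section{Algorithm for \ls}\label{sec:alg}

Fix an instance $I=(H,T,F,w)$. We may assume $F\neq\emptyset$. We begin with
two known results.

\begin{definition}
Let $g$ be a nonnegative symmetric submodular function on subsets of $T$. For
distinct $u,u'\in T$, let
$\lambda_g(u,u')=\min\{g(A):u\in A,\ u'\notin A\}$. For $t\ge0$, let $\cP_t(g)$
be the partition of $T$ in which distinct $u,u'$ share a class if and only if
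$\lambda_g(u,u')>t$.
\end{definition}

This is indeed a partition, because
$\lambda_g(u,u'')\ge\min(\lambda_g(u,u'),\lambda_g(u',u''))$. It becomes finer
as $t$ grows.

\begin{lemma}[\cite{gomory-hu,goemans-rama,queyranne}]\label{lem:gh}
Given an oracle for $g$, one can compute in polynomial time a tree $\Gamma$ on
$T$ with the following property. Give each edge $f$ of $\Gamma$ the weight
$g(A_f)$, where $A_f$ is a component of $\Gamma-f$. Then $\lambda_g(u,u')$ is
the least weight on the path from $u$ to $u'$ in $\Gamma$, for all $u\neq u'$.
\end{lemma}

In a graph with a set of terminals, the \emph{element-connectivity} of two
terminals is the maximum number of paths between them that pairwise share no
edge and no non-terminal vertex.

\begin{lemma}[\cite{chekuri-korula}, extending~\cite{hind}]\label{lem:ck}
Let $e$ be an edge between two non-terminals. Then deleting $e$ preserves the
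element-connectivity of all pairs of terminals, or contracting $e$ does.
\end{lemma}

Both $h_c$ and $g_w$ can be evaluated by a maximum flow computation, and both
are symmetric and submodular. Indeed, $h_c$ arises from the cut function of $H$
by minimizing over the placement of non-terminals. For $g_w$, let $\beta(E')$ be
the weight of the vertices incident both to $E'$ and to $E\setminus E'$. The
function $\beta$ is symmetric and submodular, and $g_w(A)$ is the minimum of
$\beta(E')$ over the sets $E'$ that contain all edges at $A$ and no edge at
$T\setminus A$. In both cases the minimization preserves symmetry and
submodularity.

We first show that both of our bounds can be computed.

\begin{lemma}\label{lem:basis}
Let $g$ be nonnegative, symmetric and submodular. Then
$\Psi(g)=\int_0^\infty\rho(\cP_t(g))\,dt$, and a basis attaining $\Psi(g)$ can
be found in polynomial time.
\end{lemma}
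\begin{proof}
Write $\cP_t=\cP_t(g)$. A set $A$ with $g(A)\le t$ is a union of classes of
$\cP_t$, so a basis has at most $|F|-\rho(\cP_t)$ such members. At least
$\rho(\cP_t)$ members therefore have value above $t$. Integrating over $t$ shows
that $\Psi(g)$ is at least the stated integral.

Conversely, take the tree $\Gamma$ of Lemma~\ref{lem:gh}. Start with the
matching $F$, scan the edges of $\Gamma$ by nonincreasing weight, and add each
edge unless it closes a cycle. Let $R$ be the set of rejected edges. The edges
of $\Gamma$ of weight above $t$ form a forest whose components are the classes
of $\cP_t$. Hence exactly $\rho(\cP_t)$ of them are rejected, and
$\sum_{f\in R}g(A_f)$ equals the integral. Moreover, $|R|$ is the cycle rank of
$F\cup\Gamma$, which is $|F|$.

It remains to check that the vectors $\partial A_f$, $f\in R$, span
$\mathrm{GF}(2)^F$. Let $\cR$ be the partition of $T$ into the components of
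$\Gamma-R$. By construction $\rho(\cR)=0$, so every vector equals $\partial A$
for some union $A$ of classes of $\cR$. All edges of $\Gamma$ leaving $A$ belong
to $R$. Up to complementation, $A$ is the symmetric difference of the sets $A_f$
over these edges $f$. Thus $\partial A$ is the sum of the corresponding vectors
$\partial A_f$.
\end{proof}

\begin{lemma}\label{lem:lp}
Every solution has weight at least $LP(I)$, and an optimal point of the linear
program can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $X$ be a solution and let $x$ be its indicator vector. Since
$\rho(\cQ_X)=0$, some classes of $\cQ_X$ form a basis. Let
$Y_1,\dots,Y_{|F|}$ be the components of $H\setminus X$ that contain them. An
edge leaving $Y_i$ has its other end in $X$, so it leaves no other $Y_j$. Hence,
for every $c\ge0$,
\[
\Psi(h_c)\le\sum_i c(\delta(Y_i))\le\sum_{ab\in E}c_{ab}(x_a+x_b),
\]
which is~\eqref{lp:basis}.

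Next, root each tree of the forest $F/\cQ_X$. For each link, call its end in the
child class an \emph{owner}. Each component of $H\setminus X$ contains at most
one owner. For an owner $u$, let $z^u$ be the indicator vector of its component,
and let $z^u=0$ for the other terminals. Then \eqref{lp:link} and
\eqref{lp:mass} hold. The left side of~\eqref{lp:loss} is zero if $b\notin X$,
and it is at most one if $b\in X$. So $(x,z)$ is feasible, and its cost is
$w(X)$.

For the running time, consider all vectors
$\sum_i\chi^{\delta(Y_i)}\in\mathbb{Z}^E$ such that the sets $Y_i\cap T$ form a
basis. Let $P$ be the sum of their convex hull and $\mathbb{R}_{\ge0}^E$. For
$c\ge0$, the minimum of $c$ over $P$ is $\Psi(h_c)$. Thus \eqref{lp:basis} says
exactly that the vector $(x_a+x_b)_{ab\in E}$ belongs to $P$. The vertices of
$P$ have integer entries between $0$ and $|F|$, and Lemma~\ref{lem:basis} lets
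us optimize over $P$ in polynomial time. For rational polyhedra of polynomial
vertex complexity, polynomial-time optimization and separation are
equivalent~\cite{gls}. We can therefore separate~\eqref{lp:basis}. The remaining
constraints have polynomial size, so the same equivalence solves the whole
program.
\end{proof}

The labels enter the analysis only through~\eqref{lp:link} and the next
inequality. A \emph{terminal tree} is a subtree of $H$ with at least one edge,
all of whose leaves are terminals. Its other vertices are necessarily
non-terminals.

\begin{lemma}\label{lem:tree}
If $(x,z)$ is feasible and $\tau$ is a terminal tree, then
\[
\sum_{u\in L(\tau)}p_u\le1+\sum_{v\in N(\tau)}(\deg_\tau(v)-1)\,x_v .
\]
\end{lemma}
\begin{proof}
Direct the edges of $\tau$ towards a leaf $u_0$. Following the path from a leaf
$u$ to $u_0$, we get
\[
p_u\le z^u_{u_0}+\sum_{(a,b)}\max(0,\,z^u_a-z^u_b),
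\]
where the sum may be extended to all arcs $(a,b)$ of $\tau$. Add these
inequalities over $u\in L(\tau)$. By \eqref{lp:mass} and \eqref{lp:loss}, the
right side is at most $1+\sum_{(a,b)}x_b$. A vertex $v\in N(\tau)$ is the head
of $\deg_\tau(v)-1$ arcs, and $x_{u_0}=0$.
\end{proof}

For a path whose ends satisfy $p_u=p_{u'}=1$, this is the path constraint of the
relaxation of \nmwc used in~\cite{gvy,cppw}.

The algorithm computes an optimal point $(x,z)$ and applies two rules, once
each. The first depends on a threshold $0<\theta<1/2$.

\begin{reduction}
Put the set $X_0=\{v:x_v\ge\theta\}$ into the output. Let $w'$ be zero on $X_0$
and equal to $w$ elsewhere.
\end{reduction}

The cost of this rule is
\begin{equation}\label{eq:heavy}
w(X_0)\le\frac1\theta\sum_{v\in X_0}w(v)\,x_v .
\end{equation}
To analyse the reduced instance, we represent its connectivities by a packing of
terminal trees. The packing is used only in the proof and is never computed.

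\begin{lemma}\label{lem:packing}
Let $a_u$ be a nonnegative integer for each $u\in T$, and for $u\neq u'$ put
\[
r(u,u')=\min\bigl(\lambda_{g_{w'}}(u,u'),\,a_u,\,a_{u'}\bigr).
\]
There is a finite multiset $\cT$ of terminal trees such that:
\begin{enumerate}
\item each non-terminal $v$ lies in at most $w'(v)$ trees;
\item each terminal $u$ lies in at most $a_u$ trees;
\item if $A\subseteq T$, $u\in A$ and $u'\in T\setminus A$, then at least
$r(u,u')$ trees have a leaf in $A$ and a leaf outside $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a graph $\widehat H$ with the same terminals. Replace each non-terminal
$v$ by $w'(v)$ \emph{copies}, and join two copies whenever their originals are
adjacent. For each terminal $u$, add $a_u$ new non-terminals, called the
\emph{ports} of $u$. Join each of them to $u$ and to all copies of the neighbour
of $u$.

We claim that the element-connectivity of $u$ and $u'$ in $\widehat H$ is at
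least $r(u,u')$. Every edge has a non-terminal end, so by Menger's theorem it
suffices to consider a set $Z$ of copies and ports that separates $u$ from $u'$.
If $Z$ contains all ports of $u$ or all ports of $u'$, then $|Z|\ge r(u,u')$.
Otherwise, let $Z^\circ$ consist of the non-terminals of $H$ that have no copy
outside $Z$. A path from $u$ to $u'$ in $H\setminus Z^\circ$ would lift to
$\widehat H\setminus Z$, so there is none. Thus $Z^\circ$ is a separating cut of
the set of terminals in the component of $u$ in $H\setminus Z^\circ$. Hence
$|Z|\ge w'(Z^\circ)\ge\lambda_{g_{w'}}(u,u')$, which proves the claim.

Apply Lemma~\ref{lem:ck} repeatedly, until no two non-terminals are adjacent.
Each remaining non-terminal $q$ is the contraction of a set $C_q$ of copies and
ports. The sets $C_q$ are pairwise disjoint and connected in $\widehat H$. The
neighbours of $q$ form the set $U_q$ of terminals that have a port in $C_q$.

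Suppose $|U_q|\ge2$. Map each copy in $C_q$ to its original and each port to its
terminal. The image induces a connected subgraph of $H$ that contains $U_q$.
Choose in it a minimal subtree containing $U_q$. Since terminals have degree one
in $H$, the leaves of this subtree are exactly $U_q$. Let $\cT$ consist of these
subtrees, one for each such $q$.

The first two properties hold because the sets $C_q$ are disjoint. For the
third, the final graph has $r(u,u')$ paths from $u$ to $u'$ with no common
non-terminal. Each path alternates between terminals and non-terminals, so it
contains a non-terminal $q$ with one neighbour in $A$ and one outside $A$.
Different paths give different vertices $q$, and hence different members of
$\cT$.
\end{proof}

We can now prove the main property of the reduced instance.

\begin{lemma}\label{lem:main}
After the reduction rule,
\[
\Psi(g_{w'})\le\frac{2-2\theta}{1-2\theta}\sum_{v\notin X_0}w(v)\,x_v .
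\]
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_{g_{w'}}$ and $\cP_t=\cP_t(g_{w'})$. As $\lambda$ is
integral, $\cP_t=\cP_{\lfloor t\rfloor}$. For large $t$ all classes are
singletons, and then $F/\cP_t$ is a forest. For a link $e$, let $a_e$ be the
least integer $t\ge0$ such that $e$ lies on no cycle of $F/\cP_t$. Refining a
partition never puts a link on a cycle. Hence
\begin{equation}\label{eq:active}
e\text{ lies on a cycle of }F/\cP_t\quad\Longleftrightarrow\quad t<a_e .
\end{equation}
Set $a_u=a_e$ for both ends $u$ of $e$, and let $\cT$ be given by
Lemma~\ref{lem:packing}. Define
\[
\Lambda=\sum_{\tau\in\cT}\sum_{v\in N(\tau)}x_v,
\qquad
\Delta=\sum_{\tau\in\cT}\sum_{v\in N(\tau)}(\deg_\tau(v)-2).
\]
The first property of $\cT$ gives $\Lambda\le\sum_{v\notin X_0}w(v)x_v$. It also
shows that the trees avoid $X_0$, so all their vertices satisfy $x_v<\theta$.
Since $\deg_\tau(v)\ge2$ for $v\in N(\tau)$, we have
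\begin{equation}\label{eq:excess}
\sum_{\tau\in\cT}\sum_{v\in N(\tau)}(\deg_\tau(v)-2)\,x_v\le\theta\Delta .
\end{equation}
We bound $\Psi(g_{w'})$ in terms of $\Lambda$ and $\Delta$, and then $\Delta$ in
terms of $\Lambda$.

\emph{Bounding $\Psi(g_{w'})$.}
For $ab\in E$, let $c_{ab}$ be the number of trees of $\cT$ that contain $ab$.
If $Y\cap T=A$, then every tree with leaves both in $A$ and outside $A$ has an
edge in $\delta(Y)$. The third property of $\cT$ therefore gives
$\lambda_{h_c}(u,u')\ge r(u,u')$ for all $u\neq u'$.

Fix $t\ge0$ and call a link $e$ \emph{active} if $a_e>t$. By~\eqref{eq:active},
the active links form a subgraph of $F/\cP_t$ of cycle rank $\rho(\cP_t)$. If
$u\neq u'$ are ends of active links and share a class of $\cP_t$, then
$r(u,u')>t$, so they also share a class of $\cP_t(h_c)$. Thus the subgraph of
$F/\cP_t(h_c)$ formed by the active links is obtained from the previous subgraph
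by identifying vertices. Neither identifying vertices nor adding edges lowers
the cycle rank, so $\rho(\cP_t(h_c))\ge\rho(\cP_t)$.

By Lemma~\ref{lem:basis} it follows that $\Psi(g_{w'})\le\Psi(h_c)$. Now
\eqref{lp:basis} and \eqref{eq:excess} yield
\begin{equation}\label{eq:first}
\Psi(g_{w'})\le\sum_{ab\in E}c_{ab}(x_a+x_b)
=\sum_{\tau\in\cT}\sum_{v\in N(\tau)}\deg_\tau(v)\,x_v
\le2\Lambda+\theta\Delta .
\end{equation}

\emph{Bounding $\Delta$.}
We claim that each terminal $u$ lies in exactly $a_u$ trees. By the second
property of $\cT$, we only need the lower bound, and we may assume $a_u>0$. Put
$t=a_u-1$. The link of $u$ lies on a cycle of $F/\cP_t$. This cycle uses a
second terminal $u'\neq u$ in the class of $u$, which is the other end of the
same link if the cycle is a loop. We have $\lambda(u,u')>t$, and $a_{u'}>t$
by~\eqref{eq:active}. By integrality $r(u,u')\ge a_u$, and the third property
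with $A=\{u\}$ proves the claim.

In particular, the two ends of a link lie in equally many trees.
By~\eqref{lp:link},
\[
\sum_{\tau\in\cT}\sum_{u\in L(\tau)}p_u
=\sum_{e=uu'\in F}a_e\,(p_u+p_{u'})
\ge\sum_{e\in F}a_e
=\frac12\sum_{\tau\in\cT}|L(\tau)|
=|\cT|+\frac\Delta2 .
\]
The last step uses the identity
$|L(\tau)|=2+\sum_{v\in N(\tau)}(\deg_\tau(v)-2)$. On the other hand,
Lemma~\ref{lem:tree} and~\eqref{eq:excess} bound the leftmost sum from above by
$|\cT|+\Lambda+\theta\Delta$. Hence $\Delta\le2\Lambda/(1-2\theta)$.

Substituting this into~\eqref{eq:first}, we obtain
\[
\Psi(g_{w'})\le\Bigl(2+\frac{2\theta}{1-2\theta}\Bigr)\Lambda
=\frac{2-2\theta}{1-2\theta}\,\Lambda . \qedhere
\]
\end{proof}

\begin{cutting}
Compute a basis $\mathcal{A}$ attaining $\Psi(g_{w'})$. For each
$A\in\mathcal{A}$, add to the output a separating cut of $A$ of minimum
$w'$-weight.
\end{cutting}

Let $X$ be the output. Every $A\in\mathcal{A}$ is a union of classes of $\cQ_X$,
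so the cut space of $F/\cQ_X$ has dimension $|F|$. Hence $\rho(\cQ_X)=0$ and $X$
is a solution.

The weight of $X$ is at most $w(X_0)+\Psi(g_{w'})$. Choose
$\theta=1-1/\sqrt2$, so that
\[
\frac1\theta=\frac{2-2\theta}{1-2\theta}=2+\sqrt2 .
\]
Adding \eqref{eq:heavy} to the bound of Lemma~\ref{lem:main} gives
$w(X)\le(2+\sqrt2)\,LP(I)$. The rational numbers $x_v$ can be compared with
$\theta$ exactly, and Lemmas~\ref{lem:basis} and~\ref{lem:lp} show that all
steps take polynomial time. We have proved the following.

\begin{theorem}\label{thm:ls}
There is a deterministic polynomial-time algorithm that, given an instance $I$
of \ls, returns a solution of weight at most $(2+\sqrt2)\,LP(I)$.
\end{theorem}

\section{From \ls to \sfvs}\label{sec:sfvs}

We now translate Theorem~\ref{thm:ls} to the original problem.

\begin{theorem}\label{thm:sfvs}
\sfvs with nonnegative rational weights has a deterministic polynomial-time
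$(2+\sqrt2)$-approximation algorithm. It also has an LP-relaxation that is
solvable in polynomial time and has integrality gap at most $2+\sqrt2$.
\end{theorem}
\begin{proof}
Let $(G,S,w)$ be an instance. Multiplying by a common denominator, we may assume
that the weights are integers. Call an edge \emph{special} if it has an end in
$S$. A cycle passes through $S$ if and only if it contains a special edge.

Construct $H$ from $G$ as follows. Remove each special edge $e=ab$, attach a new
terminal $u_{e,a}$ to $a$ and a new terminal $u_{e,b}$ to $b$, and let these two
terminals form a link. The vertices of $G$ keep their weights.

Adding the links to $H$ gives the graph $G$ with each special edge subdivided
twice. Its cycles correspond to those of $G$, and a cycle uses a link exactly
when the corresponding cycle of $G$ uses a special edge. Hence a set
$X\subseteq V(G)$ is a solution of the new instance if and only if it meets all
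cycles of $G$ through $S$. Both claims now follow from Lemma~\ref{lem:lp} and
Theorem~\ref{thm:ls}.
\end{proof}

The same proof applies when the special edges are given directly in the input
and we must hit all cycles that contain one.

\section{Limits of threshold rounding}\label{sec:limits}

Two small examples show how much room is left in our analysis. Let $I_n$ be the
instance obtained in Section~\ref{sec:sfvs} from $G=K_n$, with $S=V(G)$ and unit
weights. Its graph $H$ is a disjoint union of $n$ stars, each with $n-1$
terminals.

\begin{lemma}\label{lem:limits}
\begin{enumerate}
\item For $n\ge3$, the optimum of $I_n$ is $n-2$, while $LP(I_n)\le n/2$.
\item The linear program for $I_5$ has an optimal point at which
$w(X_0)+\Psi(g_{w'})\ge3\,LP(I_5)$ for every threshold $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
An induced forest of $K_n$ has at most two vertices, so the optimum is $n-2$.
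Put $x_v=1/2$ on the centres of the stars and $z^u_u=1/2$ for all $u\in T$, and
set all other variables to zero. Then \eqref{lp:link}--\eqref{lp:loss} hold.
Choosing one end of each link uniformly at random gives a basis of singletons.
Its expected $h_c$-value is at most $c(E)/2$, so \eqref{lp:basis} holds as well.

For $n=5$, put $x_v=1/3$ on the centres. Let $z^u$ be $1/2$ at $u$, $1/6$ on the
other vertices of the star of $u$, and zero elsewhere. Constraints
\eqref{lp:link}--\eqref{lp:loss} are immediate. To check~\eqref{lp:basis}, pick
a uniformly random spanning tree of $K_5$. For each of its edges, take the
terminals of the stars on one side of that edge; this set has $h_c$-value zero.
For each other edge, take a random end of its link as a singleton. These sets
form a basis. Each terminal is taken as a singleton with probability $3/10$, so
$\Psi(h_c)\le3c(E)/10\le c(E)/3$.

This point has cost $5/3$. It is optimal, because summing Lemma~\ref{lem:tree}
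over the five stars and using \eqref{lp:link} gives $10\le5+3\sum_vx_v$. If
$\theta\le1/3$, then $w(X_0)=5$. If $\theta>1/3$, then $X_0=\emptyset$, and by
Lemma~\ref{lem:basis} the value $\Psi(g_{w'})$ is the cycle rank of $K_5$, which
is $6$.
\end{proof}

\section{Conclusions}

We have shown that \sfvs can be approximated within a factor of $2+\sqrt2$. As
in the work of Cygan et al.~\cite{cppw} on \nmwc, a linear program identifies
the vertices that make the problem differ from its edge variant, and minimum
cuts handle the rest.

The main question left open is whether the ratio $2$ can be achieved. The
integrality gap of our relaxation lies between $2$ and $2+\sqrt2$. Is it equal
to $2$? By Lemma~\ref{lem:limits}, proving this would take more than a better
threshold. The $2$-approximation algorithms for \fvs remove redundant vertices
from their output at the end. Can such a step be analysed together with the
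cutting rule?

Finally, our algorithm relies on the ellipsoid method. It would be interesting
to obtain a comparable ratio by a combinatorial algorithm.

\begin{thebibliography}{99}

\bibitem{bbf} V.~Bafna, P.~Berman, T.~Fujito.
A 2-approximation algorithm for the undirected feedback vertex set problem.
\emph{SIAM J. Discrete Math.} 12, 1999.

\bibitem{becker-geiger} A.~Becker, D.~Geiger.
Optimization of Pearl's method of conditioning and greedy-like approximation
algorithms for the vertex feedback set problem. \emph{Artif. Intell.} 83, 1996.

\bibitem{ckr} G.~C\u{a}linescu, H.~Karloff, Y.~Rabani.
An improved approximation algorithm for Multiway Cut.
\emph{J. Comput. Syst. Sci.} 60, 2000.

\bibitem{ccfkw} K.~Chandrasekaran, C.~Chekuri, S.~Fiorini, S.~Kulkarni, S.~Weltge.
Polyhedral aspects of feedback vertex set and pseudoforest deletion set.
arXiv:2303.12850.

\bibitem{chekuri-korula} C.~Chekuri, N.~Korula.
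A graph reduction step preserving element-connectivity and packing Steiner trees
and forests. \emph{SIAM J. Discrete Math.} 28, 2014.

\bibitem{chekuri-madan} C.~Chekuri, V.~Madan.
Constant factor approximation for subset feedback set problems via a new LP
relaxation. \emph{SODA}, 2016.

\bibitem{cheriyan} J.~Cheriyan, M.~R.~Salavatipour.
Packing element-disjoint Steiner trees. \emph{ACM Trans. Algorithms} 3, 2007.

\bibitem{chu} H.~Chu, Y.~Liu, D.~Lokshtanov, J.~Peng, K.~Tian, M.~Xiao.
Faster parameterized Vertex Multicut. arXiv:2602.13981, 2026.

\bibitem{cghw} F.~A.~Chudak, M.~X.~Goemans, D.~S.~Hochbaum, D.~P.~Williamson.
A primal-dual interpretation of two 2-approximation algorithms for the feedback
vertex set problem in undirected graphs. \emph{Oper. Res. Lett.} 22, 1998.

\bibitem{cppw} M.~Cygan, M.~Pilipczuk, M.~Pilipczuk, J.~O.~Wojtaszczyk.
On Multiway Cut parameterized above lower bounds.
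\emph{ACM Trans. Comput. Theory} 5, 2013. Preprint on arXiv, July 2011.

\bibitem{ensz} G.~Even, J.~Naor, B.~Schieber, L.~Zosin.
Approximating minimum subset feedback sets in undirected graphs with
applications. \emph{SIAM J. Discrete Math.} 13, 2000.

\bibitem{enz} G.~Even, J.~Naor, L.~Zosin.
An 8-approximation algorithm for the subset feedback vertex set problem.
\emph{SIAM J. Comput.} 30, 2000.

\bibitem{gvy} N.~Garg, V.~V.~Vazirani, M.~Yannakakis.
Multiway cuts in node weighted graphs. \emph{J. Algorithms} 50, 2004.

\bibitem{goemans-rama} M.~X.~Goemans, V.~S.~Ramakrishnan.
Minimizing submodular functions over families of sets.
\emph{Combinatorica} 15, 1995.

\bibitem{gomory-hu} R.~E.~Gomory, T.~C.~Hu.
Multi-terminal network flows. \emph{J. SIAM} 9, 1961.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}, Chapter~6.
Springer, 1988.

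\bibitem{hassin} R.~Hassin.
Solution bases of multiterminal cut problems. \emph{Math. Oper. Res.} 13, 1988.

\bibitem{hind} H.~R.~Hind, O.~Oellermann.
Menger-type results for three or more vertices. \emph{Congr. Numer.} 113, 1996.

\bibitem{khot-regev} S.~Khot, O.~Regev.
Vertex cover might be hard to approximate to within $2-\varepsilon$.
\emph{J. Comput. Syst. Sci.} 74, 2008.

\bibitem{openai} OpenAI.
The factor-two hardness threshold for Vertex Cover.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{queyranne} M.~Queyranne.
Minimizing symmetric submodular functions. \emph{Math. Program.} 82, 1998.

\end{thebibliography}
\end{document}
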